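# Generic graphs omitting cycles or complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panagiotopoulos and Tent proved that there is no generic countable $C_4$-free graph, and asked whether there is a generic $C_k$-free graph for some $k>4$. We show that there is one for every odd $k$ and every even $k\ge 30$. We also extend their theorem to a classification: for a complete multipartite graph $F$, a generic $F$-free graph exists if and only if $F$ has no induced $C_4$. Finally, there is a generic graph of girth greater than $g$ if and only if $g$ is odd.

## 1. Introduction

Let $\mathcal F$ be a family of finite connected graphs, each with at least one edge. A graph is *$\mathcal F$-free* if it has no subgraph, induced or not, isomorphic to a member of $\mathcal F$. Give the set of $\mathcal F$-free graphs on $\mathbb N$ the product topology. One of these graphs is *generic* if its isomorphism class is comeager. It is *universal* if all the others embed in it. Embeddings and extensions of graphs are always induced.

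### Previous results

Panagiotopoulos and Tent [PT] proved three results.

* If there is a universal graph, then there is a generic one. This was found independently by Krawczyk and Kubiś [KK].
* The converse fails when the forbidden graph consists of three triangles sharing a vertex.
* There is no generic $C_4$-free graph.

They asked whether there is a generic $C_k$-free graph for some $k>4$ [PT, Question 3]. To my knowledge, no case $k>4$ has been decided.

Universality is well understood for these classes, and it gives no answer. There is no universal $C_k$-free graph for $k\ge4$ [ChK]. More generally, there is no universal $F$-free graph if $F$ is 2-connected and not complete [FK]. A nonempty finite set of forbidden cycles admits a universal graph exactly when it has the form $\{C_3,C_5,\dots,C_{2n+1}\}$ [CS].

There is related work on two-sorted incidence structures. Conant and Kruckman [CoK] showed that the theory of existentially closed projective planes has a prime model if and only if every finite partial plane embeds in a finite projective plane. Conant, Freitag, Mubayi and Terry [CFMT] recently proved this embedding statement. Peppet showed that the corresponding theory of $K_{s,t}$-free incidence structures has no prime model when $s,t\ge2$ and $\max(s,t)\geq 3$; see [CFMT, Remark 4.5]. Those results concern different classes and are not used here.

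### New results

**Theorem A.**

1. If $\mathcal F$ is any finite set of odd cycles, there is a generic $\mathcal F$-free graph.
2. For every even $k\ge30$, there is a generic $C_k$-free graph.

Thus the question of [PT] has a positive answer, and it has one for all but finitely many $k$. The even values $6\le k\le28$ are not decided in this paper.

**Theorem B.** Let $F$ be a finite complete multipartite graph with at least two parts. There is a generic $F$-free graph if and only if at most one part of $F$ has more than one vertex. In particular, there is no generic $K_{s,t}$-free graph for any $s,t\ge2$.

The $C_4$ theorem of [PT] is the case $F=K_{2,2}$.

**Theorem C.** Let $g\ge3$. There is a generic $\{C_3,C_4,\dots,C_g\}$-free graph if and only if $g$ is odd.

Together with [FK], Theorems A and B give infinitely many 2-connected forbidden graphs that admit a generic graph but no universal one. Examples are $C_5$ and $K_4$ minus an edge.

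### Weak amalgamation

A class of finite graphs has the *weak amalgamation property* (WAP) if every member $A$ has an extension $\widehat A$ with the following property: any two extensions $B,C$ of $\widehat A$ have embeddings into a common graph that agree on $A$. All graphs in this definition belong to the class.

The finite $\mathcal F$-free graphs are closed under subgraphs and disjoint unions. We may therefore use the following form of [KT, Theorem 2.5], which is quoted as Fact 1 in [PT] and goes back to Ivanov and to Kechris and Rosendal.

**Fact.** There is a generic $\mathcal F$-free graph if and only if the finite $\mathcal F$-free graphs have WAP.

The *free amalgam* of $B$ and $C$ over a common induced subgraph is obtained by gluing disjoint copies of $B$ and $C$ along that subgraph, with no further edges.

## 2. A criterion for forbidden cycles

A *weighted graph* is a finite loopless multigraph with positive integer edge weights, in which parallel edges have different weights. The *length* of a path or cycle is the sum of its weights. Paths and cycles do not repeat vertices, and two parallel edges form a cycle. An ordinary graph is a weighted graph with all weights $1$.

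A weighted graph $X$ *extends* a graph $A$ if $V(A)\subseteq V(X)$ and the edges of weight $1$ inside $V(A)$ are exactly the edges of $A$.

Fix a nonempty finite set $L$ of integers $\geq 3$. A weighted graph is *$L$-free* if none of its cycles has length in $L$.

**Lemma 1.** Suppose that every finite $L$-free graph $A$ extends to an $L$-free weighted graph $X$ such that, for every integer $\ell$ with $2\ell\in L$:

* no edge of $X$ has weight $\ell$; and
* any two distinct vertices of $X$ are joined by a path of some length $j$ with $j+\ell\in L$.

Then the finite $L$-free graphs have WAP.

The proof is in the spirit of the algebraic closure method of Cherlin, Shelah and Shi [CSS].

*Proof.* Let $K=\max L$, and take $X$ for a given $A$. Add to $X$, one at a time, edges of weights $\ell\in[2,K]$ with $2\ell\notin L$, for as long as the result is an $L$-free weighted graph. This process terminates. Afterwards no edge has weight $\ell$ with $2\ell\in L$. By maximality and the hypothesis, we also have:

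$(*)$ For distinct $x,y\in V(X)$ and $2\le\ell\le K$, either $X$ has an edge $xy$ of weight $\ell$, or it has an $x$–$y$ path of a length $j$ with $j+\ell\in L$.

Form $\widehat A$ by replacing each edge of weight $\ell\ge2$ with $K$ internally disjoint new paths of length $\ell$, called its *strands*. A cycle of $\widehat A$ either consists of two strands of one edge or has the length of a cycle of $X$. So $\widehat A$ is an $L$-free extension of $A$.

Let $B$ be an $L$-free extension of $\widehat A$. Let $P$ be a path in $B$ of length $\ell\le K$, with distinct ends $x,y\in V(X)$ and no other vertex in $V(X)$. We claim that $X$ has an edge $xy$ of weight $\ell$.

This is clear for $\ell=1$. If it fails for some $\ell\geq2$, then $(*)$ gives an $x$–$y$ path $Q$ in $X$ of length $j$ with $j+\ell\in L$. The path $P$ has fewer than $K$ inner vertices, so each edge of $Q$ of weight at least $2$ has a strand avoiding them. These strands, the edges of $Q$ of weight $1$, and $P$ form a cycle of length $j+\ell$ in $B$. This contradiction proves the claim.

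Now let $B,C$ be $L$-free extensions of $\widehat A$, and let $D$ be their free amalgam over $V(X)$. Suppose that $D$ has a cycle of length $k\in L$. It has at least two vertices in $V(X)$, since otherwise it lies in $B$ or in $C$.

Cut the cycle at its vertices in $V(X)$. Each piece lies in $B$ or in $C$, so by the claim $X$ has an edge with the same ends and the same length. Either these edges form a cycle of length $k$ in $X$, or there are exactly two pieces and both give the same edge, of weight $k/2$. Both alternatives are impossible. Thus $D$ is $L$-free, and it amalgamates $B$ and $C$ over $A$. ∎

**Proof of Theorem A(1).** If all members of $L$ are odd, the hypothesis of Lemma 1 holds with $X=A$. If $\mathcal F$ is empty, free amalgamation gives WAP. ∎

## 3. Long even cycles

Fix $m\ge15$. Call two vertices of a weighted graph *linked* if they are joined by a path of length exactly $m$. By Lemma 1 with $L=\{2m\}$, Theorem A(2) follows from the next statement.

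**Proposition 2.** Every finite $C_{2m}$-free graph $A$ extends to a weighted graph with no cycle of length $2m$ and no edge of weight $m$, in which any two distinct vertices are linked.

An unlinked pair can always be linked through a new vertex. The difficulty is to link the new vertices as well and still finish with a finite graph.

Define
$$
e=\begin{cases}1&m\text{ odd},\\2&m\text{ even},\end{cases}
\qquad a=\frac{m-e}{2},\qquad b=a+e,\qquad c=a+e-3 .
$$
Then $a\ge7$ and $m=a+b=2a+e$. Moreover,
$$
e<c<a,\qquad 2e<a,\qquad a+2e<2c. \tag{1}
$$

### 3.1. Adding vertices

**Step 1.** For each $x\in V(A)$, add a vertex $h_x$, called a *hub*, and an edge $xh_x$ of weight $c$. Let $H$ be the set of hubs and $G_1$ the resulting weighted graph.

**Step 2.** For each unordered pair $\{p,q\}$ of distinct vertices that is unlinked in $G_1$, add a new vertex $z$, an edge $pz$ of weight $a$ and an edge $zq$ of weight $b$. Let $Z$ be the set of these new vertices and $G_2$ the result. Put $Y=H\cup Z$.

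**Step 3.** For each unordered pair $\{y,y'\}$ of distinct vertices of $Y$ that is unlinked in $G_2$, add two new vertices $w,\bar w$ and the following edges.

| edge | $yw$ | $w\bar w$ | $\bar wy'$ | $y\bar w$ |
|---|---|---|---|---|
| weight | $a$ | $e$ | $a$ | $b$ |

Let $W$ be the set of these new vertices and $G_3$ the result. We call $w$ and $\bar w$ *twins*, and $w\bar w$ a *twin edge*. For any $u\in W$, we write $\bar u$ for its twin.

Each piece added in Step 2 or Step 3 is a *connector*. Its *ends* are the two vertices for which it was added. Every path through a connector from one end to the other has length $m$.

For an end of a Step 3 connector, call the twin joined to it by an edge of weight $a$ the *near* twin, and the other the *far* twin. Inspection of the four edges gives the following.

**(P)** Consider a path inside a Step 3 connector from an end to a twin, avoiding the other end. If it goes to the far twin, its length is $a+e$. If it goes to the near twin, its length is $a$ or $a+2e$, and in the latter case its last edge is the twin edge.

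**Lemma 3.** $G_3$ has no cycle of length $2m$.

*Proof.* Clearly $G_1$ has none. Consider a cycle created in Step 2 or Step 3. If it lies inside one connector, its length is $a+e+b<2m$.

Otherwise it traverses $r\geq 1$ connectors of that step, each contributing length $m$. If $r=1$, total length $2m$ would mean that the ends of the connector were already linked. If $r\ge2$, total length $2m$ would require two connectors of that step with the same ends. Neither happens. ∎

**Lemma 4.** Let $P$ be a path in $G_3$ of length at most $2c$ with both ends outside $A$. Then its length belongs to
$$\{0,\ e,\ a,\ a+e,\ a+2e\}.$$
If the length is $e$, then $P$ is a twin edge. If the ends are distinct vertices of $Y$, then $P$ is a single edge of weight $a$ or $b$ between $H$ and $Z$.

*Proof.* Every edge leaving $A$ has weight at least $c$, with equality only for the edges $xh_x$. These edges are pairwise disjoint. So a path that enters and then leaves $A$ has length greater than $2c$, and $P$ avoids $A$.

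Every edge outside $A$ is either a twin edge, or has weight $a$ or $b$ and an end in $Y$. Since $2c<2a$, the path $P$ has at most one edge of the second kind. Twin edges are pairwise disjoint and avoid $Y$, so $P$ also has at most one twin edge. The assertions follow. ∎

### 3.2. Adding long edges

In $G_3$, any two vertices of $V(A)\cup H$ are linked, and so are any two vertices of $Y$. Twins are linked by the path $w\,y\,\bar w$ of length $a+b$.

We link all remaining pairs by adding *long edges*, with no new vertices. Every condition below is evaluated in $G_3$.

* **(L1)** If $x\in V(A)$ and $v\in Z\cup W$ are unlinked, add an edge $h_xv$ of weight $m-c$.
* **(L2)** If $y\in Y$ and $w\in W$ are unlinked, add an edge $y\bar w$ of weight $m-e$.
* **(L3)** Consider, once each, the unordered pairs of distinct Step 3 connectors. Let their twins be $u,\bar u$ and $v,\bar v$.
  * If the connectors have no common end, add the edges $uv$ and $u\bar v$, both of weight $m-e$.
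  * If they have a common end $y$, it is unique. Name the twins so that $u$ and $v$ are near $y$, and add only the edge $u\bar v$, of weight $m-e$.

Call the result $X$. Since $b<m-c<m-e<m$, it is a weighted graph with no edge of weight $m$. It extends $A$.

Rule (L1) links $x$ to $v$ through $h_x$, and rule (L2) links $y$ to $w$ through $\bar w$. In (L3), the edge $u\bar v$ links $u$ to $v$, and also $\bar u$ to $\bar v$. The pairs $\{u,\bar v\}$ and $\{\bar u,v\}$ are linked using the edge $uv$ in the first case. In the second case they are linked by the paths $u\,y\,v\,\bar v$ and $\bar u\,u\,y\,v$. Hence all pairs are linked in $X$.

### 3.3. There is no cycle of length $2m$

Suppose that $X$ has a cycle of length $2m$. By Lemma 3 it has a long edge. Each long edge has weight greater than $m/2$, so the cycle has at most three of them. Note that the ends of long edges lie outside $A$.

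**Case 1: one long edge.** The rest of the cycle is a path $P$ in $G_3$.

*The edge is $h_xv$, from (L1).* Then $P$ runs from $h_x$ to $v$ and has length $m+c$. Its first edge is not $h_xx$, because $x$ and $v$ are unlinked in $G_3$. So $P$ starts by entering a connector with end $h_x$.

Since $m+c>a+2e$, the path reaches the other end of that connector, after length exactly $m$. What remains is a path of length $c$ ending at $v\in Z\cup W$. But every edge of $G_3$ meeting $Z\cup W$ is a twin edge or has weight at least $a$. As $e<c<a$, there is no such path.

*The edge is $y\bar w$, from (L2).* Then $P$ runs from $\bar w$ to $y$ and has length $2a+2e$. By (P), it first reaches an end $y_1$ of the connector of $w$ after length $a$, $a+e$ or $a+2e$. The remainder, from $y_1$ to $y$, therefore has length between $a$ and $a+2e$. By Lemma 4 it is a single edge of weight $a$ or $b$.

If that weight is $a$, the initial segment has length $a+2e$, so it starts with the twin edge $\bar ww$. Deleting this edge from $P$ leaves a path of length $m$ from $w$ to $y$. If that weight is $b$, the initial segment has length $a+e$, so $w$ is the near twin of $y_1$. Then $w\,y_1\,y$ has length $a+b=m$. In both cases $w$ and $y$ are linked in $G_3$, contrary to (L2).

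*The edge is from (L3).* Again $P$ has length $2a+2e$. Let $y_1$ and $y_2$ be its first and last vertices in $Y$.

If $y_1\ne y_2$, the segment between them has length at least $a$, by Lemma 4 and (1). By (P), the whole path then has length at least $3a>2a+2e$. If $y_1=y_2$, the two connectors share this end, and the long edge joins a near twin to a far twin. By (P), the length of $P$ is then $2a+e$ or $2a+3e$. Both cases are contradictory.

**Case 2: two long edges.** Deleting them leaves two disjoint, possibly trivial, paths in $G_3$. Their total length is $2e$, $c+e$ or $2c$, so Lemma 4 applies to both.

*The total is $2e$.* Since $2e<a$, both paths are twin edges. The long edges are then disjoint edges between the same two pairs of twins. Rule (L3) never adds two such edges.

*The total is $c+e$.* This is less than $2a$. By Lemma 4 it must be $0$, $e$, $2e$, or $a+je$ for an integer $j\geq0$. But $c+e=a-1$ when $e=1$, and $c+e=a+1$ when $e=2$. Since $a\ge7$, neither number has one of these forms.

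*The total is $2c$.* Both long edges are from (L1). Since $2c>a+2e$, neither path is trivial. Since $2c<2a$, one of them is a twin edge. The other therefore joins the two hub ends of the long edges, contrary to Lemma 4.

**Case 3: three long edges.** If one of them has weight $m-e$, their total weight is at least $3m-2c-e$. This exceeds $2m$, because $c<a$. So all three are from (L1).

The three paths between them have total length $3c-m<a$. By Lemma 4, each is trivial or a twin edge. Thus any hub incident with one of these long edges is incident with exactly two of them. Each of the three edges has exactly one hub end, so this is impossible by parity.

This proves Proposition 2, and with it Theorem A. ∎

## 4. Complete multipartite graphs

Write $G\vee G'$ for the disjoint union of $G$ and $G'$ with all edges between them added.

### 4.1. At most one part has more than one vertex

If $F$ is complete, free amalgams of $F$-free graphs are $F$-free, so WAP holds.

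Otherwise $F=K_r\vee\overline{K_{\lambda+1}}$ with $r,\lambda\ge1$. A graph is then $F$-free exactly when each $r$-clique has at most $\lambda$ common neighbours.

It suffices to extend a finite $F$-free graph $A$ to a finite graph $\widehat A$ in which each $r$-clique has *exactly* $\lambda$ common neighbours. To see this, take the free amalgam over $\widehat A$ of two $F$-free extensions. An $r$-clique inside $\widehat A$ gains no common neighbour on either side. Any other $r$-clique lies on one side together with all its common neighbours. So the amalgam is $F$-free.

To construct $\widehat A$, first consider each $r$-clique $Q$ of $A$. Add new vertices adjacent to exactly $Q$ until $Q$ has $\lambda$ common neighbours. Call the result $A'$, and let $\mathcal Q$ be the set of its $r$-cliques not contained in $A$. A member of $\mathcal Q$ consists of a new vertex and all but one of its $r$ neighbours. It therefore has exactly one common neighbour.

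The vertices of $\widehat A$ are the pairs $(v,\varphi)$, where
$$v\in V(A'),\qquad \varphi:\{Q\in\mathcal Q:v\notin Q\}\to\{1,\dots,\lambda\}.$$
Join $(v,\varphi)$ to $(w,\psi)$ if $vw$ is an edge of $A'$ and $\varphi,\psi$ agree on their common domain. The pairs whose function is constantly $1$ form an induced copy of $A'$.

An $r$-clique of $\widehat A$ projects onto an $r$-clique $P$ of $A'$. The union of its functions is a function $\Phi$ with domain $\mathcal Q\setminus\{P\}$. Its common neighbours are the pairs $(w,\psi)$ such that $w$ is a common neighbour of $P$ and $\psi$ agrees with $\Phi$ on their common domain.

If $P\notin\mathcal Q$, there are $\lambda$ choices of $w$, each with one choice of $\psi$. If $P\in\mathcal Q$, there is one choice of $w$, and $\psi$ is determined apart from the $\lambda$ choices of $\psi(P)$. In both cases there are exactly $\lambda$ common neighbours, as required.

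### 4.2. At least two parts have more than one vertex

Among the parts with more than one vertex, choose two distinct parts, one of the smallest size $s$ and one of the largest size $t$. Thus $2\le s\le t$ and $F=R\vee K_{s,t}$, where $R$ may be empty. The minimum degree of $F$ is $|R|+s$.

**Lemma 5.** If $G$ is $K_{s,s}$-free, then $R\vee G$ is $F$-free.

*Proof.* If $K_1\vee G'$ contains $K_1\vee F'$, then $G'$ contains $F'$. Indeed, if the copy of $F'$ uses the apex of $K_1\vee G'$, replace that vertex by the image of the apex of $K_1\vee F'$. We may therefore cancel the singleton parts and assume that $F$ has $r$ parts, all of size at least $s$.

Now $R$ has no clique of size $r-1$. Hence at most $r-2$ parts of a copy of $F$ in $R\vee G$ meet $R$. Two parts lie entirely in $G$, and they contain a $K_{s,s}$. ∎

Let $A_0$ be the disjoint union of $s+1$ copies of $K_{s-1,\,t^3}$.

**Lemma 6.** There is no finite graph containing $A_0$ in which every set of $s$ vertices has exactly $t-1$ common neighbours.

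*Proof.* Suppose there is such a graph. If $t=2$, then $s=2$. By the friendship theorem [ERS], the graph consists of triangles sharing one vertex. But $A_0$ has three vertices of degree $8$.

For $t\ge3$ we use a classical eigenvalue argument; compare [BS]. Put $\lambda=t-1\geq 2$. Fix $s-2$ vertices on the small side of one component of $A_0$. Let $\Gamma$ be the graph induced on their common neighbourhood, which is the whole graph if $s=2$. Then $\Gamma$ has $n\ge t^3$ vertices, and any two of them have exactly $\lambda$ common neighbours in $\Gamma$.

Let $M$ be the adjacency matrix of $\Gamma$, let $J$ be the all-ones matrix, and let $d_x$ be the degree of $x$. Then
$$M^2=\lambda J+\operatorname{diag}(d_x-\lambda).$$
Since $M$ commutes with $M^2$, we obtain $(\lambda-M_{xy})(d_x-d_y)=0$ for all $x,y$. So $\Gamma$ is regular, say of degree $d\ge\lambda$. Taking row sums gives $\lambda(n-1)=d(d-1)$.

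On the orthogonal complement of the all-ones vector, the eigenvalues of $M$ are $\pm\sqrt{d-\lambda}$. As $\operatorname{tr}M=0$, we have $d^2=j^2(d-\lambda)$ for some integer $j$. Thus $d-\lambda$ is positive and divides $d^2$, so it divides $\lambda^2$. Hence $d\le\lambda(\lambda+1)$, and
$$n\le1+(\lambda+1)(\lambda^2+\lambda-1)<(\lambda+1)^3=t^3,$$
a contradiction. ∎

Put $A=R\vee A_0$, which is $F$-free by Lemma 5. We show that WAP fails at $A$. The argument uses a free completion, as in the theory of projective planes; compare [CoK].

Let $G$ be an $F$-free extension of $A$. Let $S$ be a set of $s$ vertices of $G$, each adjacent to all of $R$. Write $N_G(S)$ for the set of common neighbours of $R\cup S$. Then $|N_G(S)|\le t-1$. Call $S$ *full* if equality holds.

If $S$ is not full, adding a vertex adjacent to exactly $R\cup S$ preserves $F$-freeness. Indeed, the new vertex has degree $|R|+s$. In a copy of $F$ it would lie in a part of size $t$, and the other parts would make up $R\cup S$. The other $t-1$ vertices of its part would show that $S$ was full.

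**The completion process.** Let $\widehat A$ be any finite $F$-free extension of $A$. Put $G_0=\widehat A$ and $X_0=V(A_0)$. Obtain $G_{j+1}$ from $G_j$ by adding vertices as above until every $s$-subset of $X_j$ is full. Then put
$$X_{j+1}=X_j\cup\bigcup_{S\subseteq X_j,\ |S|=s}N_{G_{j+1}}(S).$$

If no vertex were ever added, the sets $X_j$ would stabilize inside $\widehat A$, contradicting Lemma 6. So for some $i\geq1$ there is a vertex $v\in X_i\setminus V(G_{i-1})$. Its neighbourhood in $G_i$ is $R\cup S_0$ for an $s$-set $S_0\subseteq X_{i-1}$.

**Two extensions.** Some component of $A_0$ is disjoint from $S_0$. Let $P$ be its small side and $U$ its large side. Each $y\in S_0$ has at most $t-1$ neighbours in $U$, since they all lie in $N_{G_i}(P\cup\{y\})$.

As $t^3-s(t-1)\ge2s$, we can choose disjoint sets $T,T'\subseteq U$ of size $s-1$ with no neighbours in $S_0$. Then
$$N_{G_i}(T\cup\{v\})=N_{G_i}(T'\cup\{v\})=\varnothing .$$
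So $X_{i+1}$ contains new vertices $u,u'$ whose neighbourhoods in $G_{i+1}$ are $R\cup T\cup\{v\}$ and $R\cup T'\cup\{v\}$, respectively. Let $B=G_{i+1}$, and let $C$ be $B$ with the edge $uu'$ added. Both graphs extend $\widehat A$.

We check that $C$ is $F$-free. A copy of $F$ in $C$ would use the edge $uu'$. Since $F$ is complete multipartite, every vertex of the copy would be adjacent to $u$ or to $u'$. The copy would therefore lie in $R\vee D$, where $D$ is the graph induced on $T\cup T'\cup\{v,u,u'\}$. But $D$ is a triangle with pendant edges, so it is $K_{s,s}$-free. This contradicts Lemma 5.

**They do not amalgamate over $A$.** Suppose that $f:B\to E$ and $f':C\to E$ are embeddings into an $F$-free graph that agree on $A$. Let $j\le i$, and let $S$ be an $s$-subset of $X_j$. Since $S$ is full in $G_{j+1}$, the map $f$ takes $N_{G_{j+1}}(S)$ onto the entire common neighbourhood of $f(R\cup S)$ in $E$. The same holds for $f'$.

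By induction, $f(X_j)=f'(X_j)$ for all $j\le i+1$. Hence $B$ and $C$ induce the same number of edges on $X_{i+1}$. This is false, because $C$ has the extra edge $uu'$. So WAP fails, and Theorem B is proved. ∎

## 5. Graphs of large girth

We prove Theorem C. Put $L=\{3,\dots,g\}$.

### 5.1. Odd $g$

Let $g=2m+1$, and let $A$ be a finite $L$-free graph. Form $X$ by adding an edge of weight $m+1$ between any two vertices whose distance in $A$ exceeds $m$. A cycle using a new edge has length at least $2m+2$, so $X$ is $L$-free.

If $2\ell\in L$, then $2\le\ell\le m$, and no edge has weight $\ell$. Any two distinct vertices are joined by a path of length $j$ with $1\le j\le m+1$, and then $j+\ell\in L$. Lemma 1 gives WAP.

### 5.2. Even $g$

Let $g=2m$ with $m\geq 2$. We use two classical results.

* There are finite graphs of arbitrarily large girth and chromatic number [E].
* A finite graph of diameter $m\ge2$ and girth $2m+1$ is regular [S], of degree at most $57$ [HS, BI, D].

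Choose a finite $L$-free graph $A$ with chromatic number at least $59$. Let $G$ be any finite $L$-free extension of $A$. We construct two extensions of $G$ that do not amalgamate over $A$. The following observation extends the use of determined vertices in [PT].

$(**)$ If two embeddings into an $L$-free graph agree on the ends of a path of length at most $m$, then they agree on the whole path.

Indeed, two different images of the path would contain a cycle of length at most $2m$.

Let $X$ be the least set that contains $V(A)$ and contains every path of $G$ of length at most $m$ whose ends lie in $X$. Suppose that any two vertices of $X$ have distance at most $m$ in $G$. Then $G[X]$ has diameter at most $m$, contains a cycle, and has girth greater than $2m$. So it has diameter $m$ and girth $2m+1$. Its chromatic number is then at most $58$, a contradiction. Hence there are $x,y\in X$ at distance greater than $m$ in $G$.

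A ball of radius $m-1$ in $G$ induces a tree, so five such balls cannot cover $A$. We can therefore choose $u_1,\dots,u_4\in V(A)$ so that $x,y,u_1,\dots,u_4$ have pairwise distances at least $m$ in $G$.

Add a new path of length $m$ from $x$ to $y$, and let $v_0$ be an inner vertex of it. For $i=1,\dots,4$, add a new path of length $m$ from $v_{i-1}$ to $u_i$, and let $v_i$ be the neighbour of $u_i$ on this path. The added edges form a tree $T$ that meets $G$ exactly in its leaves $x,y,u_1,\dots,u_4$.

The path in $T$ from $x$ to $y$ has length $m$. Every other path in $T$ between two leaves has length at least $m+1$. So a cycle of $G\cup T$ that uses two or more such paths has length at least $2m+1$. By the distance bounds in $G$, the same holds for a cycle that uses exactly one. Thus $G\cup T$ is $L$-free.

The path in $T$ from $v_0$ to $v_4$ has length $4(m-1)\ge m+2$. Any other path between them includes a path in $G$ between two leaves of $T$, so it also has length at least $m+2$.

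Obtain $B$ from $G\cup T$ by adding a new $v_0$–$v_4$ path of length $m$. Obtain $C$ by adding one of length $m-1$ instead. Both are $L$-free extensions of $G$.

Suppose that embeddings of $B$ and $C$ into an $L$-free graph agree on $A$. By $(**)$ they agree on $X$, and then on $T$. The images of the two new $v_0$–$v_4$ paths have the same ends and different lengths. They therefore contain a cycle of length at most $2m-1$, a contradiction. So WAP fails, and Theorem C is proved. ∎
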